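\documentclass[11pt,a4paper]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Ind}{\mathrm{Index}}
\newcommand{\Indt}{\mathrm{Index}_{\mathrm{2\,trans}}}
\newcommand{\const}{\mathrm{const}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\numberwithin{equation}{section}

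\title{The translation SPT indices of two-dimensional spin systems\\
from a canonical central extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jappens proved that a two-dimensional SPT state with finite on-site symmetry group $G$ has an index in $H^2(G,\TT)$ if it is invariant under one lattice translation, and a further index in $H^1(G,\TT)$ if it is invariant under two. We give a short proof of these theorems under the original hypotheses. The first translation determines a central extension of $G$ by $\TT$, without any choices, and the second determines an automorphism of this extension. These are the two indices. One continuity argument shows that both are invariant under symmetric locally generated automorphisms.
\end{abstract}

\section{Introduction}

The cohomological description of symmetry-protected topological (SPT) phases goes back to Chen, Gu, Liu and Wen \cite{CGW,CGLW}. For a finite on-site symmetry group $G$ it predicts an invariant in $H^2(G,\TT)$ for spin chains and one in $H^3(G,\TT)$ in the plane. Ogata constructed both for infinite systems \cite{O1,O2}; see also \cite{Sop}. Translation symmetry should produce additional invariants, since one can fill the plane with parallel chains, or place a charge on every site. This is expressed by the K\"unneth formulas
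\begin{align*}
H^3(G\times\ZZ,\TT)&\cong H^3(G,\TT)\oplus H^2(G,\TT),\\
H^3(G\times\ZZ^2,\TT)&\cong H^3(G,\TT)\oplus H^2(G,\TT)^{\oplus2}\oplus H^1(G,\TT).
\end{align*}
Jappens \cite{J} constructed the additional indices for a class of states that contains all symmetric short-range entangled states. He defines them by explicit products of unitaries and checks by computation that they are cocycles and do not depend on the choices made. To prove invariance under deformations, he transports each of these unitaries to the deformed state and compares the transport with both translations.

We prove the same theorems, for the same indices, without those computations. Let $W$ be a unitary that acts by a symmetry on the upper half-plane, up to corrections in a horizontal double cone. Let $M$ act as $W$ on the left half-plane and as a vertical translate of $W$ on the right half-plane. The pairs $(W,M)$ form a group, and a natural quotient of this group is a central extension of $G$. The horizontal translation acts on the extension. The cocycle identities and the independence of choices thus hold by construction. Under a symmetric deformation of the state, the operators $W$ can be kept \emph{fixed} while the translation operators move continuously in norm. Both indices take values in finite groups, so they cannot change.

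Sections \ref{sec:setup} and \ref{sec:results} contain the setup and the statements. The indices are constructed in Sections \ref{sec:cone} and \ref{sec:indices}, computed for layered states in Section \ref{sec:examples}, and shown to be invariant in Section \ref{sec:lga}. Sections \ref{sec:sre} and \ref{sec:rot} concern short-range entangled states, and Section \ref{sec:proofs} assembles the proofs. The appendix derives the one locality statement we need from a Lieb--Robinson estimate. No result of \cite{J} or \cite{O2} is assumed.

\section{Setup and definitions}\label{sec:setup}

Let $L,R,D,U\subset\ZZ^2$ be the half-planes $x<0$, $x\ge0$, $y<0$ and $y\ge0$. Let $\tau$ and $\nu$ be the translations by one site upward and to the right. A set is \emph{horizontal} if it lies in $\{|y|\le c(1+|x|)\}$ for some $c$. Finite sets and rows are horizontal, and so are translates and finite unions of horizontal sets. A \emph{cone} consists of the sites whose direction, seen from $o=(-\frac12,-\frac12)$, lies in a given closed arc. A set is horizontal exactly when it misses two sufficiently thin cones around the vertical directions.

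\subsection{The quasi-local algebra and its states}

For $\Gamma\subset\ZZ^2$ let $\cA_\Gamma=\bigotimes_{z\in\Gamma}M_d(\mathbb C)$, and put $\cA=\cA_{\ZZ^2}$. Lattice symmetries act on $\cA$ and keep their names. Fix a finite group $G$ and a unitary representation $u$ of $G$ on $\mathbb C^d$. Write $u_z$ for its copy at $z$, and put $\beta_g^\Gamma=\bigotimes_{z\in\Gamma}\Ad u_z(g)$ and $\beta_g=\beta_g^{\ZZ^2}$. For a unitary $V$ on $\mathbb C^d$ put $i_V=\bigotimes_z\Ad V$. We often write composition of maps as juxtaposition. Cohomology groups are written multiplicatively.

An automorphism is \emph{supported in} $\Gamma$ if it fixes $\cA_{\Gamma^c}$ pointwise. It then restricts to an automorphism of the relative commutant $\cA_\Gamma$. Automorphisms with disjoint supports commute, and conjugation by $\beta_g^{\Gamma'}$ does not change supports. A \emph{left} (\emph{right}) \emph{cone automorphism} is one supported in a horizontal subset of $L$ (of $R$).

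\begin{lemma}\label{lem:finite}
If $\xi$ is supported in $\Gamma$ and $\Lambda$ is finite, there is a unitary $a\in\cA_\Gamma$ such that $\Ad(a)\,\xi$ is supported in $\Gamma\setminus\Lambda$.
\end{lemma}
\begin{proof}
Two unital embeddings of a full matrix algebra into a UHF algebra are unitarily conjugate. Apply this to the inclusion $\cA_{\Gamma\cap\Lambda}\subset\cA_\Gamma$ and to the restriction of $\xi$.
\end{proof}

We write $\simeq$ for unitary equivalence. A unitary $X$ \emph{implements} $\xi$ in an irreducible representation $\pi$ if $\Ad(X)\,\pi=\pi\xi$. Such an $X$ is unique up to a phase. If $\pi$ is the GNS representation of a pure state $\omega$, then by Kadison transitivity $\xi$ is implementable if and only if $\omega\circ\Ad(a)\,\xi=\omega$ for some unitary $a\in\cA$.

Product states are always pure. For a pure state $\phi$ of a chain, the \emph{layered state} $\omega_\phi$ is the tensor product of copies of $\phi$, one on each row. The \emph{stack} $\omega_1\otimes\omega_2$ of two states is their tensor product, with on-site representation $u_1\otimes u_2$.

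\subsection{Interactions and locally generated automorphisms}

Let $F(r)=e^{-r^p}(1+r)^{-4}$ for some $0<p<1$. An \emph{interaction} is a family of self-adjoint elements $H(X,t)\in\cA_X$, indexed by finite sets $X$ and continuous in $t\in[0,1]$, such that
\begin{equation}\label{eq:Fnorm}
\sum_{X\ni z,z'}\|H(X,t)\|\le\const\,F(|z-z'|)\qquad\text{for all }z,z',t .
\end{equation}
It is $G$-invariant if every term is fixed by $\beta$, and $\tau$-invariant if $\tau(H(X,t))=H(\tau X,t)$; likewise for $\nu$. For finite $S$ put $H_S=\sum_{X\subset S}H(X,t)$ and $\gamma_t^S=\Ad Y_t^S$, where $\dot Y^S=iY^SH_S$ and $Y_0^S=1$. For infinite $S$, the pointwise limit over finite subsets defines a strongly continuous family of automorphisms $\gamma^S_t$ \cite[Section 3]{NSY}. We write $\gamma_t=\gamma_t^{\ZZ^2}$ and call $\gamma_1$ a \emph{locally generated automorphism} (LGA). Its inverse is the LGA of $-H(X,1-t)$, so the convention for the direction of time is immaterial.

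For strongly continuous families of automorphisms, $\xi_t\equiv\xi'_t$ means that $\xi_t=\Ad(a_t)\,\xi'_t$ for a norm-continuous path of unitaries $a_t\in\cA$. This relation is compatible with products and inverses. The following is proved in the appendix.

\begin{proposition}\label{prop:factor}
Let $T_1,\dots,T_n$ be cones with disjoint arcs, and let $S_1,\dots,S_n$ be cones with disjoint arcs. Suppose that the interiors of these $2n$ arcs cover the circle, and let $\Lambda$ be finite. Then
\[
\gamma_t\equiv\Phi_t\Psi_t\equiv\Psi'_t\Phi_t,\qquad \Phi_t=\prod_j\gamma_t^{T_j\setminus\Lambda},
\]
where each of $\Psi_t,\Psi'_t$ is a product of $n$ strongly continuous families, the $i$-th supported in $S_i\setminus\Lambda$.
\end{proposition}

\subsection{Stable equivalence}

A state $\omega$ is \emph{short-range entangled} (SRE) if $\omega\circ\gamma_1$ is a product state for some LGA $\gamma_1$. A product state is \emph{trivial} if it takes the value $1$ on every $u_z(g)$. \emph{Stable equivalence} of $G$-invariant SRE states is generated by three operations: stacking with a trivial state, the change of basis $(\omega,u)\mapsto(\omega\circ i_V,V^*uV)$, and composition with the LGA of a $G$-invariant interaction. When translation symmetries are imposed, the trivial states and the interactions must have them too.

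\subsection{The one-dimensional indices}

Let $\phi$ be a $G$-invariant pure state of a chain whose GNS representation is a tensor product over the two half-chains. The symmetry on the right half-chain is then implemented by unitaries $k_g$ (see \cite{O1}, or Lemma \ref{lem:split} below). If $\phi$ is translation invariant, let $w_\phi$ implement $\nu$. There are phases $c_\phi(g,h)$ and $\chi_\phi(g)$ with
\begin{equation}\label{eq:1d}
k_gk_h=c_\phi(g,h)\,k_{gh},\qquad u_{-1}(g)\,k_g=\chi_\phi(g)\,w_\phi^*k_gw_\phi ,
\end{equation}
because in each equation both sides implement the same automorphism. The one-dimensional indices are $[c_\phi]\in H^2(G,\TT)$ and $\chi_\phi\in H^1(G,\TT)=\operatorname{Hom}(G,\TT)$.

\section{Results}\label{sec:results}

\subsection{States obtained from Q-automorphisms}

An automorphism $\alpha$ is a \emph{Q-automorphism} if, for every horizontal set $C$, it can be written as
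\begin{equation}\label{eq:Q}
\alpha=\Ad(a)\,\alpha_L\alpha_R\,\Theta ,
\end{equation}
where $a\in\cA$ is unitary and $\alpha_L,\alpha_R,\Theta$ are supported in $L$, $R$, $C^c$ respectively.

\begin{assumption}\label{A}
The state $\omega$ has the following properties.
\begin{enumerate}
\item $\omega=\omega_0\circ\alpha$ for a product state $\omega_0$ and a Q-automorphism $\alpha$.
\item For each $g$ there are a left and a right cone automorphism $\eta^L,\eta^R$ such that $\eta^L\eta^R\beta_g^U$ is implementable in the GNS representation of $\omega$.
\item $\omega\circ\tau=\omega$.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{B}
The state $\omega$ satisfies Assumption \ref{A}, and $\omega\circ\nu=\omega$.
\end{assumption}

\begin{assumption}\label{C}
The state $\phi$ of a chain is $G$-invariant, and $\phi=\phi_0\circ\alpha_L\alpha_R\Ad(s)$. Here $\phi_0$ is a product state, $\alpha_L,\alpha_R$ are automorphisms of the two half-chains, and $s$ is a unitary with $\sum_n\operatorname{dist}(s,\cA_{[-n,n]})<\infty$.
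\end{assumption}

\begin{remark}
These are the hypotheses of \cite[Section 3]{J}. There the double cones $|y|\le|x|\tan\theta$, widened or shifted by one site, take the place of horizontal sets. Those sets are horizontal, and for $\theta$ near $\pi/2$ they contain any given horizontal set up to finitely many sites. By Lemma \ref{lem:finite} the two formulations are equivalent.
\end{remark}

\begin{theorem}\label{thm:H2}
Every state $\omega$ satisfying Assumption \ref{A} has an index $\Ind(\omega)\in H^2(G,\TT)$, depending only on $\omega$ and $u$, with the following properties. All the states that appear satisfy Assumption \ref{A}.
\begin{enumerate}
\item $\Ind(\omega\circ\gamma_1)=\Ind(\omega)$ if the interaction is $G$-invariant and $\tau$-invariant.
\item $\Ind(\omega_\phi)=[c_\phi]$ if $\phi$ satisfies Assumption \ref{C}.
\item $\Ind(\omega_1\otimes\omega_2)=\Ind(\omega_1)\Ind(\omega_2)$.
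\item The index is unchanged by $(\omega,u)\mapsto(\omega\circ i_V,V^*uV)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:H1}
Every state $\omega$ satisfying Assumption \ref{B} has an index $\Indt(\omega)\in H^1(G,\TT)$, depending only on $\omega$ and $u$, with the following properties. All the states that appear satisfy Assumption \ref{B}.
\begin{enumerate}
\item $\Indt(\omega\circ\gamma_1)=\Indt(\omega)$ if the interaction is invariant under $G$, $\tau$ and $\nu$.
\item $\Indt(\omega_\phi)=\chi_\phi$ if $\phi$ is translation invariant and satisfies Assumption \ref{C}.
\item $\Indt(\omega_1\otimes\omega_2)=\Indt(\omega_1)\Indt(\omega_2)$.
\item The index is unchanged by $(\omega,u)\mapsto(\omega\circ i_V,V^*uV)$.
\end{enumerate}
\end{theorem}

\subsection{Short-range entangled states}

\begin{theorem}\label{thm:SRE}
Let $\omega$ be a $G$-invariant SRE state and let $\mu$ be a quarter turn of the lattice. Each of the following is defined, and is invariant under stable equivalence with the stated translation symmetries:
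\begin{enumerate}
\item Ogata's index in $H^3(G,\TT)$, with no translation symmetry;
\item $\Ind(\omega)$, if $\omega$ is $\tau$-invariant;
\item $\Ind(\omega\circ\mu)$, if $\omega$ is $\nu$-invariant;
\item $\Indt(\omega)$, if $\omega$ is invariant under both.
\end{enumerate}
In the last case $\Indt(\omega\circ\mu)=\Indt(\omega)$.
\end{theorem}

\subsection{Comparison with earlier work}

The three theorems are due to Jappens \cite{J}, building on Ogata \cite{O2}. The operators $W_g$, the splitting in Lemma \ref{lem:split} and Lemma \ref{lem:sre} come from \cite{O2}. The operators $K$, $b$ and $h_g$ come from \cite{J}, as do the approximation argument of Section \ref{sec:examples}, the splitting along a diagonal in Section \ref{sec:rot}, and the use of the discreteness of $\operatorname{Hom}(G,\TT)$ in a deformation argument. The new steps are the extension and its automorphism in Section \ref{sec:indices}, and the deformation with fixed $W_g$ in Section \ref{sec:lga}. They replace the computations in Sections 6, 7 and 9 of \cite{J}.

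Describing such invariants by groups of localized symmetries is in the spirit of Else and Nayak \cite{EN} and of Kapustin and Xu \cite{KX}. Yao and Kobayashi \cite{YK} construct related cochains for anomalies involving lattice symmetries. These three works deal with finite-depth circuits and cellular automata. Formula \eqref{eq:flux} is a rigorous form of the idea of moving a symmetry defect around a unit cell \cite{CZBVB}. Factorizations of LGAs over cones appear in \cite{NO,O2}. Our proof of Proposition \ref{prop:factor} is an infinite-volume version of the three-factor decomposition of Haah, Hastings, Kothari and Low \cite{HHKL}.

\section{Cone and translation operators}\label{sec:cone}

\begin{lemma}\label{lem:split}
Let $\Gamma_1,\Gamma_2$ partition the lattice, and let $\pi=(\pi_1\otimes\pi_2)\Theta$ with $\pi_i$ an irreducible representation of $\cA_{\Gamma_i}$. Let $\xi_i$ be supported in $\Gamma_i$ and commute with $\Theta$. If $\xi_1\xi_2$ is implementable in $\pi$, then each $\xi_i$ is implemented by a unitary acting on the $i$-th tensor factor.
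\end{lemma}
\begin{proof}
The hypothesis gives $\pi_1\xi_1\otimes\pi_2\xi_2\simeq\pi_1\otimes\pi_2$. Restricting to $\cA_{\Gamma_i}$, we see that a multiple of $\pi_i\xi_i$ is equivalent to a multiple of $\pi_i$. Both are irreducible, so $\pi_i\xi_i\simeq\pi_i$.
\end{proof}

Let $\omega$ satisfy Assumption \ref{A} and let $(\cH,\pi,\Omega)$ be its GNS triple. We identify $\cA$ with $\pi(\cA)$. Let $v$ be the unitary that implements $\tau$ and fixes $\Omega$. Under Assumption \ref{B}, define $w$ in the same way from $\nu$; then $vw=wv$.

Let $\cL$ and $\cR$ be the groups of unitaries that implement left and right cone automorphisms. Let $\cW_g$ be the set of unitaries that implement an automorphism $\eta^L\eta^R\beta_g^U$, with $\eta^L$ a left and $\eta^R$ a right cone automorphism. It is nonempty by assumption. We call $g$ the \emph{degree}, and regard it as part of the data of an element of $\cW_g$.

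\begin{lemma}\label{lem:groups}
\begin{enumerate}
\item The groups $\cL$ and $\cR$ commute, $\cL\cap\cR=\TT$, and $\cW_1=\cL\cR$.
\item $\cW=\bigsqcup_g\cW_g$ is a group, the degree is a homomorphism, and $\cL,\cR$ are normal in $\cW$.
\item Conjugation by $v$ maps each of $\cL$, $\cR$ and $\cW_g$ onto itself.
\end{enumerate}
\end{lemma}
\begin{proof}
Given a left and a right cone automorphism, take $C$ in \eqref{eq:Q} to contain their supports. Then $\pi\simeq(\pi_L\otimes\pi_R)\Theta$ with irreducible $\pi_L,\pi_R$, and Lemma \ref{lem:split} applies. This shows that $\cW_1=\cL\cR$ and that $\cL$ and $\cR$ commute. Only the identity is supported in both $L$ and $R$, so $\cL\cap\cR=\TT$. Item 2 holds because conjugation by $\beta_g^U$ does not change supports. Item 3 holds because $\tau$ preserves $L$, $R$ and horizontality, and $\tau^{-1}\beta_g^U\tau=\beta_g^{\{y=-1\}}\beta_g^U$.
\end{proof}

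\section{Defining the indices}\label{sec:indices}

\subsection{The \texorpdfstring{$H^2(G,\TT)$}{H2}-valued index}

A \emph{partner} of $W\in\cW_g$ is a unitary
\[
M\in\cR W\cap\cL\,v^*Wv .
\]
By Lemma \ref{lem:groups} we can write $v^*WvW^*=K^LK^R$ with $K^L\in\cL$ and $K^R\in\cR$, and then $K^RW$ is a partner. Two partners differ by an element of $\cL\cap\cR=\TT$. A partner acts as $W$ on $\cA_L$ and as $v^*Wv$ on $\cA_R$. So if $W$ implements $\eta^L\eta^R\beta_g^U$, its partners are exactly the unitaries that implement
\begin{equation}\label{eq:partner}
\eta^L\,(\tau^{-1}\eta^R\tau)\,\beta_g^{U\cup J},\qquad J=\{(x,-1):x\ge0\}.
\end{equation}

Let $\cE_g$ be the set of pairs $(W,M)$ with $W\in\cW_g$ and $M$ a partner of $W$. Since $\cL$ and $\cR$ are normal in $\cW$, the set $\cE=\bigsqcup_g\cE_g$ is a group under componentwise multiplication. We identify $z\in\TT$ with the central element $(1,z)$. In degree $1$ there is a preferred partner, and we put
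\[
\cN=\{(lr,\;l\,v^*rv):l\in\cL,\ r\in\cR\}\subset\cE_1 .
\]

\begin{lemma}\label{lem:normal}
$\cN$ is a normal subgroup of $\cE$, and $\cE_1=\TT\times\cN$.
\end{lemma}
\begin{proof}
It is a subgroup because $\cL$ and $\cR$ commute. Let $(W,M)\in\cE$. Since $M\in W\cR$ and $M\in v^*Wv\,\cL$, we have
\[
MlM^*=WlW^*,\qquad M(v^*rv)M^*=v^*(WrW^*)v .
\]
Thus conjugation by $(W,M)$ replaces $l$ and $r$ by $WlW^*$ and $WrW^*$, and $\cN$ is normal. Partners are unique up to a phase, so $\cE_1=\TT\cN$. If $lr=1$, then $l$ and $r$ are scalars and $l\,v^*rv=1$. Hence $\TT\cap\cN=\{1\}$.
\end{proof}

\begin{definition}
$\Ind(\omega)\in H^2(G,\TT)$ is the class of the central extension
\[
1\longrightarrow\TT\longrightarrow\cE/\cN\longrightarrow G\longrightarrow1 .
\]
\end{definition}

No choice enters this definition. To obtain a cocycle, pick $(W_g,M_g)\in\cE_g$ and factor $W_gW_hW_{gh}^*=l_{g,h}r_{g,h}$ in $\cL\cR$. The factor set $c$ of this section is given by
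\begin{equation}\label{eq:c}
M_gM_hM_{gh}^*=c(g,h)\;l_{g,h}\;v^*r_{g,h}v .
\end{equation}
With $M_g=K_g^RW_g$, this is the equation that defines the index in \cite{J}.

\subsection{The \texorpdfstring{$H^1(G,\TT)$}{H1}-valued index}

Let $\omega$ satisfy Assumption \ref{B}. Let $\cE^\circ\subset\cE$ be the subgroup of pairs for which $\eta^R$ acts trivially on the column $x=0$. By Lemma \ref{lem:finite} it contains elements of every degree. Put $h_g=u_{(-1,-1)}(g)$, and for $(W,M)\in\cE^\circ$ of degree $g$ define
\[
\kappa(W,M)=(w^*Ww,\;h_g^*\,w^*Mw).
\]

\begin{lemma}\label{lem:kappa}
$\kappa$ is a degree-preserving homomorphism $\cE^\circ\to\cE$. If $e\in\cE^\circ$ has degree $1$, then $\kappa(e)\in e\cN$.
\end{lemma}
\begin{proof}
Conjugating by $w^*$ moves all supports one site to the left. Afterwards $\eta^L$ is supported in $x\le-2$ and $\eta^R$ in $x\ge0$, so $w^*Ww\in\cW_g$. In \eqref{eq:partner} the half-row $J$ gains the site $(-1,-1)$, and $h_g^*$ removes it again. Hence $h_g^*w^*Mw$ is a partner of $w^*Ww$, and it commutes with $\cA_{\{(-1,-1)\}}$. Therefore
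\[
(h_g^*w^*Mw)(h_{g'}^*w^*M'w)=h_{g'}^*h_g^*\,w^*MM'w=h_{gg'}^*\,w^*MM'w ,
\]
so $\kappa$ is a homomorphism. If $e=z(lr,l\,v^*rv)$, then $\kappa(e)$ has the same form, with the same $z$ and with $w^*lw\in\cL$ and $w^*rw\in\cR$ in place of $l$ and $r$. Here we used $vw=wv$.
\end{proof}

The map $e\mapsto e\,\kappa(e)^{-1}\cN$ takes values in the central subgroup $\TT$ of $\cE/\cN$, so it is a homomorphism. It is trivial in degree $1$, so it factors through $G$.

\begin{definition}
$\Indt(\omega)$ is the character $\chi$ of $G$ for which $e\,\kappa(e)^{-1}\in\chi(g)\cN$ whenever $e\in\cE^\circ$ has degree $g$.
\end{definition}

Again no choice is involved. For a formula, factor $w^*WwW^*=b^Lb^R$ in $\cL\cR$. The definition then reads $h_g^*w^*Mw=\chi(g)^{-1}b^L\,v^*b^Rv\,M$. Insert $M=K^RW$. The operator $h_g^*w^*K^Rw$ lies in $\cR$, because $\kappa(e)\in\cE$. So $b^L$ cancels, and
\begin{equation}\label{eq:chi}
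h_g\,(v^*b^Rv)\,K^R=\chi(g)\,(w^*K^Rw)\,b^R .
\end{equation}
This is the equation that defines the second index in \cite{J}.

\section{Examples: layered states}\label{sec:examples}

\begin{lemma}\label{lem:layer}
If $\phi$ satisfies Assumption \ref{C}, then $\omega_\phi$ satisfies Assumption \ref{A} and $\Ind(\omega_\phi)=[c_\phi]$. If $\phi$ is also translation invariant, then $\Indt(\omega_\phi)=\chi_\phi$.
\end{lemma}
\begin{proof}
By polar decomposition there are unitaries $s_n\in\cA_{[-n,n]}$ with $\sum_{n\ge0}\|s-s_n\|<\infty$. Put $s_n=1$ for $n<0$. Given $C\subset\{|y|\le c(1+|x|)\}$, let $n(j)=\lfloor|j|/c\rfloor-2$. Then $\tau^j(s_{n(j)})$ is supported outside $C$, and $\sum_j\|s-s_{n(j)}\|<\infty$. Hence $a=\prod_j\tau^j(s\,s_{n(j)}^*)$ converges in $\cA$, and
\[
\bigotimes_j\Ad\tau^j(s)=\Ad(a)\bigotimes_j\Ad\tau^j(s_{n(j)}).
\]
So applying $\alpha_L\alpha_R\Ad(s)$ in every row gives a Q-automorphism. The state $\omega_\phi$ is invariant under $\tau$ and $\beta_g^U$, so Assumption \ref{A} holds.

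Let $W_g$ implement $\beta^U_g$ and fix $\Omega$. These operators form a representation of $G$, so we can take $l_{g,h}=r_{g,h}=1$. Write $\cH=\cH_\phi\otimes\cH'$, where $\cH_\phi$ belongs to the row $y=-1$. Then $W_g$ acts only on $\cH'$, and by \eqref{eq:partner} we can take $K_g^R=k_g\otimes1$. Now \eqref{eq:c} is the first equation in \eqref{eq:1d}. In the translation invariant case, $w$ commutes with $W_g$ and has the form $w_\phi\otimes w'$. So we can take $b^R=1$, and \eqref{eq:chi} is the second equation in \eqref{eq:1d}.
\end{proof}

\section{Invariance of the indices under LGAs}\label{sec:lga}

\begin{lemma}\label{lem:halves}
Let $f_t\in\cA$ be a norm-continuous path of unitaries with $\Ad f_t=\xi_t^L\xi_t^R$, where $\xi_t^L$ and $\xi_t^R$ are supported in $L$ and $R$. Near any $t_0$ there is a norm-continuous path of unitaries $f_t^R\in\cA_R$ with $\Ad f_t^R=\xi_t^R$.
\end{lemma}
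\begin{proof}
Choose a bounded functional $\varphi$ on $\cA_L$ such that $y_t=(\varphi\otimes\mathrm{id})(f_t)\in\cA_R$ is nonzero at $t_0$. For $A\in\cA_R$ we have $f_tA=\xi_t^R(A)f_t$, and hence $y_tA=\xi_t^R(A)y_t$. So $y_t^*y_t$ and $y_ty_t^*$ are central in $\cA_R$, and therefore scalar. Take $f_t^R=y_t/\|y_t\|$.
\end{proof}

\begin{proposition}\label{prop:lga}
Let $\omega$ satisfy Assumption \ref{A} and let $H$ be invariant under $G$ and $\tau$. Then $\omega_t=\omega\circ\gamma_t$ satisfies Assumption \ref{A}, and $\Ind(\omega_t)$ is constant. If $\omega$ and $H$ are also $\nu$-invariant, then $\Indt(\omega_t)$ is constant.
\end{proposition}
\begin{proof}
Given a horizontal set $C$, we use Proposition \ref{prop:factor} with the following data. The cones $T_1\subset U$ and $T_2\subset D$ surround the vertical directions and miss $C$. The cones $S_1\subset L$ and $S_2\subset R$ are horizontal. The set $\Lambda$ consists of $(-1,-1)$ and the finitely many sites of $S_2$ in the column $x=0$. Then $\Phi_t$ is supported in $C^c$. It commutes with $\beta_g^U$, because it is generated by $G$-invariant terms, each of which lies in $U$ or in $D$. Each of $\Psi_t,\Psi'_t$ is the product of a left and a right cone automorphism, and is trivial on the column $x=0$.

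\emph{Step 1: $\alpha\gamma_t$ is a Q-automorphism.} Let $C$ be any horizontal set. Decompose $\alpha$ as in \eqref{eq:Q}, with $\Theta$ supported outside $C\cup S_1\cup S_2$. Up to inner automorphisms,
\[
\alpha\gamma_t=\alpha_L\alpha_R\,\Theta\,\Psi'_t\Phi_t=(\alpha_L\alpha_R\Psi'_t)(\Theta\Phi_t),
\]
which has the required form.

\emph{Step 2: the operators $W_g$ can be kept fixed.} For each $g$ choose $W_g\in\cW_g$ implementing $\sigma_g=\eta_g^L\eta_g^R\beta_g^U$, with $\eta_g^R$ trivial on the column $x=0$. Choose $l_{g,h},r_{g,h},K_g^{L},K_g^R$ and, if $\omega$ is $\nu$-invariant, $b_g^{L},b_g^R$ as in Section \ref{sec:indices}. Now let $C$ contain the supports of the $\eta_g^{L},\eta_g^R$ and of the cone automorphisms implemented by these finitely many operators.

Write $\gamma_t=\Ad(a_t)\Phi_t\Psi_t$ and $\pi_t=\pi\Phi_t\Psi_t$. Then $(\cH,\pi_t,a_t^*\Omega)$ is a GNS triple for $\omega_t$. We denote its groups by $\cL(t),\cR(t),\cW_g(t)$. Since $\Phi_t$ commutes with $\sigma_g$, the operator $W_g$ implements $\Psi_t^{-1}\sigma_g\Psi_t$ in $\pi_t$. So $W_g\in\cW_g(t)$, and the condition on the column $x=0$ still holds. In particular $\omega_t$ satisfies Assumption \ref{A}. For the same reason, all the chosen elements of $\cL$ and $\cR$ lie in $\cL(t)$ and $\cR(t)$. Also $\pi_t(h_g)=h_g$.

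\emph{Step 3: the other operators move continuously.} The translation operators of $\omega_t$ are $v_t=a_t^*va_t$ and $w_t=a_t^*wa_t$, which are norm continuous. Put
\[
Z=v^*W_gvW_g^*=K_g^LK_g^R,\qquad Z_t=v_t^*W_gv_tW_g^* .
\]
Since $v$ and $W_g$ normalize $\cA$, we have $Z_t=\pi_t(f_t)Z$ for a norm-continuous path of unitaries $f_t\in\cA$. Both $Z$ and $Z_t$ lie in $\cL(t)\cR(t)$, by Step 2 and Lemma \ref{lem:groups}. So $\Ad f_t$ is the product of a left and a right cone automorphism. With $f_t^R$ from Lemma \ref{lem:halves}, the operator $\pi_t(f_t^R)K_g^R$ is a right factor of $Z_t$ in $\cL(t)\cR(t)$, and it is norm continuous near $t_0$. The same argument with $w$ in place of $v$ gives a continuous choice of $b_g^R$.

Thus every operator in \eqref{eq:c} and \eqref{eq:chi} is continuous near $t_0$, and so are the phases $c_t(g,h)$ and $\chi_t(g)$. As $\chi_t(g)$ is a $|G|$-th root of unity, it is locally constant. For $t$ near $t_0$, the cocycle $c_t/c_{t_0}$ equals $e^{i\theta}$ with $|\theta|<\pi/2$, and then $\theta$ is a real $2$-cocycle. Since $H^2(G,\mathbb R)=0$, the class $[c_t]$ is locally constant as well.
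\end{proof}

Together with Lemma \ref{lem:layer}, this is all that Theorems \ref{thm:H2} and \ref{thm:H1} require apart from their formal properties. The next two sections are needed only for Theorem \ref{thm:SRE}.

\section{SRE states satisfy the assumptions}\label{sec:sre}

We use two classical facts. A tensor product of two von Neumann algebras is a type I factor only if both are \cite[Section V.2]{Tak}. The automorphism group of a UHF algebra acts transitively on its pure states \cite{Pow}.

\begin{lemma}\label{lem:sre}
Let $\omega$ be an SRE state with GNS representation $\pi$.
\begin{enumerate}
\item Item 1 of Assumption \ref{A} holds. Moreover, let $n\ge2$ rays from $o$ divide the lattice into sectors $\Gamma_1,\dots,\Gamma_n$, and let $\delta>0$. Then $\pi\simeq(\pi_1\otimes\dots\otimes\pi_n)\Theta$, where $\pi_i$ is an irreducible representation of $\cA_{\Gamma_i}$ and $\Theta$ is a product of automorphisms, each supported in the cone of half-angle $\delta$ around one of the rays.
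\item If $\omega$ is $G$-invariant, then item 2 of Assumption \ref{A} holds. For any small $\epsilon>0$, one can take $\eta^L,\eta^R$ supported in the cones $\Gamma_L^+,\Gamma_R^+$ of half-angle $\epsilon$ around the two horizontal directions.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\omega=\omega_0\circ\gamma_1^{-1}$. Apply Proposition \ref{prop:factor} with thin cones $T_j$ around the rays and with $S_i\subset\Gamma_i$. Up to an inner automorphism $\gamma_1^{-1}=\Psi_1^{-1}\Phi_1^{-1}$, and the GNS representation of $\omega_0$ is a tensor product over the sectors. This gives the decomposition of $\pi$, with $\Theta=\Phi_1^{-1}$. For the two vertical rays it shows that $\gamma_1^{-1}$ is a Q-automorphism.

For item 2, take the rays at angles $\pm\epsilon/2$ and $\pi\pm\epsilon/2$, and $\delta=\epsilon/4$. Call the sectors $\Gamma_R,\Gamma_U,\Gamma_L,\Gamma_D$, and let $\pi_\otimes=\pi_R\otimes\pi_U\otimes\pi_L\otimes\pi_D$. Each factor of $\Theta$ is supported in $U$ or in $D$, and also in $\Gamma_L^+$ or in $\Gamma_R^+$. Put $\varrho=\pi\beta_g^U\Theta^{-1}$. Since $\pi\beta_g\simeq\pi$,
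\[
\varrho\simeq\pi_\otimes\,\Theta\beta_g^U\Theta^{-1}\simeq\pi_\otimes\,\Theta(\beta_g^D)^{-1}\Theta^{-1}.
\]
The two automorphisms here are supported in $U$ and in $D$ respectively. So $\varrho$ restricts to a multiple of $\pi_D$ on $\cA_{\Gamma_D}$, and to a multiple of $\pi_U$ on $\cA_{\Gamma_U}$. Hence $\varrho\simeq\pi_U\otimes\pi_D\otimes\varrho_0$, with $\varrho_0$ an irreducible representation of $\cA_{\Gamma_L\cup\Gamma_R}$.

By \eqref{eq:Q}, the restriction of $\pi$ to $\cA_{\Gamma_L^+}\otimes\cA_{\Gamma_R^+}$ is a tensor product of representations. The automorphism $\beta_g^U\Theta^{-1}$ maps $\cA_{\Gamma_\sigma}$ into $\cA_{\Gamma_\sigma^+}$ for $\sigma=L,R$. So the type I factor $\varrho(\cA_{\Gamma_L\cup\Gamma_R})''$ is the tensor product of $\varrho(\cA_{\Gamma_L})''$ and $\varrho(\cA_{\Gamma_R})''$. Both are then type I factors, and $\varrho_0$ is a tensor product of two irreducible representations. By transitivity on pure states, $\varrho_0\simeq\pi_L\xi_L\otimes\pi_R\xi_R$ with $\xi_\sigma$ supported in $\Gamma_\sigma$. Therefore
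\[
\pi\beta_g^U\simeq\pi_\otimes\xi_L\xi_R\Theta\simeq\pi\eta^L\eta^R,\qquad\eta^\sigma=\Theta^{-1}\xi_\sigma\Theta .
\]
Here $\eta^\sigma$ is supported in $\Gamma_\sigma^+$, and $\eta^L\eta^R\beta_{g^{-1}}^U$ is implementable. As $g$ was arbitrary, we are done.
\end{proof}

\section{The \texorpdfstring{$H^1(G,\TT)$}{H1}-valued index and quarter turns}\label{sec:rot}

We first rewrite \eqref{eq:chi}. Let $Q=R\cap U$, $A=vK^R$, $B=wb^R$ and $\varrho=\pi\eta^R$. On $\cA$ we have
\[
\Ad A=(\eta^R\beta_g^Q)\,\tau\,(\eta^R\beta_g^Q)^{-1},\qquad\Ad B=\eta^R\nu(\eta^R)^{-1}.
\]
So in $\varrho$ the unitary $A$ implements $\beta_g^Q\tau(\beta_g^Q)^{-1}$ and $B$ implements $\nu$. Multiplying \eqref{eq:chi} on the left by $vw$ gives $u_{(0,0)}(g)BA=\chi(g)AB$, that is,
\begin{equation}\label{eq:flux}
ABA^*B^*=\chi(g)^{-1}\varrho\big(u_{(0,0)}(g)\big).
\end{equation}
The phases of $A$ and $B$ cancel in this commutator. Hence $\chi(g)$ is determined by the unitary equivalence class of $\varrho$.

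\begin{proposition}\label{prop:rot}
If $\omega$ is an SRE state invariant under $G$, $\tau$ and $\nu$, then $\Indt(\omega\circ\mu)=\Indt(\omega)$ for every quarter turn $\mu$.
\end{proposition}
\begin{proof}
Up to translations and inverses, we may take $\mu(x,y)=(-1-y,x)$, the rotation about $o$. It maps $R$ to $U$ and $U$ to $L$, and satisfies $\mu\nu\mu^{-1}=\tau$ and $\mu\tau\mu^{-1}=\nu^{-1}$. Let $\chi$ and $\chi'$ be the indices of $\omega$ and $\omega\circ\mu$.

Fix $g$, and apply Lemma \ref{lem:sre} with $\epsilon=\pi/8$ to both states. The resulting cones miss the column $x=0$, so \eqref{eq:flux} is available for both. Conjugating the second result by $\mu$, we find that
\[
\eta^L\eta^R\beta_g^U\qquad\text{and}\qquad\zeta^D\zeta^U\beta_g^L
\]
are implementable in $\pi$. Here $\zeta^D,\zeta^U$ are supported in the cones of half-angle $\pi/8$ around the downward and upward directions. The first automorphism times the inverse of the second is
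\[
\big(\eta^R\beta_g^Q(\zeta^U)^{-1}\big)\,\big(\eta^L(\beta_g^{L\cap D})^{-1}(\zeta^D)^{-1}\big).
\]
The two factors are supported in opposite cones that avoid the directions $3\pi/4$ and $-\pi/4$. By item 1 of Lemma \ref{lem:sre} for these two rays, and Lemma \ref{lem:split}, the first factor is implementable. Thus
\[
\tilde\varrho:=\pi\eta^R\beta_g^Q\simeq\pi\zeta^U .
\]

In $\tilde\varrho$, the unitary $A$ implements $\tau$ and $B$ implements $(\beta_g^Q)^{-1}\nu\beta_g^Q$. Equation \eqref{eq:flux} holds with $\tilde\varrho$ in place of $\varrho$, because $\beta_g^Q$ fixes $u_{(0,0)}(g)$.

Now conjugate \eqref{eq:flux} for $\omega\circ\mu$ by $\mu$. It says that in $\pi\zeta^U$, and hence in $\tilde\varrho$,
\[
A'B'A'^*B'^*=\chi'(g)^{-1}\tilde\varrho\big(u_{(-1,0)}(g)\big),
\]
where $A'$ implements $\beta_g^{L\cap U}\nu^{-1}(\beta_g^{L\cap U})^{-1}$ and $B'$ implements $\tau$. Since $\beta_g^U$ commutes with $\nu$, the first of these automorphisms equals $(\beta_g^Q)^{-1}\nu^{-1}\beta_g^Q$. So we may take $A'=B^*$ and $B'=A$. Then
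\[
A'B'A'^*B'^*=B^*(ABA^*B^*)B=\chi(g)^{-1}\tilde\varrho\big(u_{(-1,0)}(g)\big),
\]
and $\chi'(g)=\chi(g)$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorems \ref{thm:H2} and \ref{thm:H1}]
The indices were defined in Section \ref{sec:indices} from $\omega$ and $u$ alone. Item 1 is Proposition \ref{prop:lga}, and item 2 is Lemma \ref{lem:layer}.

For item 3, take tensor products of the decompositions \eqref{eq:Q} and of the automorphisms $\eta^L,\eta^R$. This shows that the stack satisfies the assumptions. Every operator in \eqref{eq:c} and \eqref{eq:chi} can be taken to be the tensor product of the corresponding operators of the two states, so the phases multiply.

For item 4, use the GNS representation $\pi i_V$. Conjugation by $i_V$ preserves supports and translations, and intertwines the two actions of $G$. So the assumptions are preserved, and $\cL,\cR,\cW_g,v,w,h_g$ are unchanged as operators on $\cH$.
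\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SRE}]
By Lemma \ref{lem:sre}, the indices in items 2--4 are defined. By Theorems \ref{thm:H2} and \ref{thm:H1}, they are stable invariants as soon as they are trivial on trivial states. A $\tau$-invariant trivial state is $\omega_\phi$ for a product state $\phi$ of the chain. There we can choose $k_g$ and $w_\phi$ to fix the cyclic vector. Applying \eqref{eq:1d} to this vector gives $c_\phi=1$ and $\chi_\phi(g)=\phi(u_{-1}(g))=1$. This proves items 2 and 4. Item 3 is item 2 for the rotated system, and the last assertion is Proposition \ref{prop:rot}.

For item 1, Ogata's index is the class of the cocycle $c_3$ defined by
\[
r_{g,h}\,r_{gh,k}=c_3(g,h,k)\,W_gr_{h,k}W_g^*\,r_{g,hk}.
\]
Items 1 and 2 of Lemma \ref{lem:groups} do not use translation invariance. They show that $\cR\to\cW/\cL$ is a crossed module with kernel $\TT$ and cokernel $G$. The function $c_3$ is its characteristic cocycle, whose class does not depend on the choices \cite[Section IV.5]{Brown}. Steps 1 and 2 in the proof of Proposition \ref{prop:lga} also apply without translation invariance, and they leave $W_g$ and $r_{g,h}$ unchanged. Stacking and changes of basis are treated as above. For a trivial state we can take $W_g$ to be a representation and $r_{g,h}=1$.
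\end{proof}

\appendix
\section{Properties of locally generated automorphisms}

We use the convolution bound $\sum_{z}F(|z_1-z|)F(|z-z_2|)\le\const\,F(|z_1-z_2|)$, and the following form of the Lieb--Robinson bound \cite[Theorem 3.4]{NSY}. For finite sets $X\subset P\subset S$, an observable $A\in\cA_X$ and $t\in[0,1]$,
\begin{equation}\label{eq:LR}
\|\gamma_t^S(A)-\gamma_t^P(A)\|\le\const\,\|A\|\sum_{z\in X}\ \sum_{z_2\in S\setminus P}F(|z-z_2|).
\end{equation}
The constant depends only on $F$ and on the constant in \eqref{eq:Fnorm}.

Call two sets \emph{apart} if the sum of $F(|z_1-z_2|)$, over $z_1$ in the first and $z_2$ in the second, is finite. A finite set is apart from every set. Two sets whose directions from $o$ lie in disjoint compact subsets of the circle are apart. Indeed, $|z_1-z_2|$ is then at least a positive constant times $|z_1-o|+|z_2-o|$, and $F$ decays faster than any power.

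\begin{lemma}\label{lem:three}
If $P\setminus Q$ and $Q\setminus P$ are apart, then $\gamma_t^{P\cup Q}\equiv\gamma_t^P(\gamma_t^{P\cap Q})^{-1}\gamma_t^Q$.
\end{lemma}
\begin{proof}
First let $P,Q$ be finite. Put $Z_1=Y^{P\cup Q}(Y^Q)^*$, $Z_2=Y^P(Y^{P\cap Q})^*$ and $a_t=Z_2^*Z_1$, so that
\begin{equation}\label{eq:three}
\gamma_t^{P\cup Q}(\gamma_t^Q)^{-1}=\gamma_t^P(\gamma_t^{P\cap Q})^{-1}\Ad(a_t).
\end{equation}
Differentiating gives $\dot a_t=i\,\gamma_t^{P\cap Q}(\gamma_t^P)^{-1}(m_t)\,a_t$, where
\begin{align*}
m_t&=\gamma_t^{P\cup Q}(H_{P\cup Q}-H_Q)-\gamma_t^P(H_P-H_{P\cap Q})\\
&=\sum_{X\subset P,\ X\not\subset Q}(\gamma_t^{P\cup Q}-\gamma_t^P)(H(X,t))
+\sum_{X\subset P\cup Q,\ X\not\subset P,\ X\not\subset Q}\gamma_t^{P\cup Q}(H(X,t)).
\end{align*}
In the first sum $X$ contains a site $z_1\in P\setminus Q$. By \eqref{eq:LR} and \eqref{eq:Fnorm}, the norms of its terms add up to at most
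\[
\const\sum_{z_1\in P\setminus Q}\ \sum_{z}\ \sum_{z_2\in Q\setminus P}F(|z_1-z|)F(|z-z_2|)
\le\const\sum_{z_1\in P\setminus Q}\ \sum_{z_2\in Q\setminus P}F(|z_1-z_2|).
\]
In the second sum $X$ meets both $P\setminus Q$ and $Q\setminus P$, so \eqref{eq:Fnorm} gives the same bound.

For general $P,Q$, intersect them with the boxes $[-n,n]^2$. Each term of $m_t$ converges as $n\to\infty$. The estimates above give a summable majorant that is independent of $n$, with sum bounded uniformly in $t$. So the generators of the paths $a_t$ converge in norm for each $t$, and are uniformly bounded. By dominated convergence they converge in $L^1([0,1],\cA)$, and hence the paths $a_t$ converge uniformly. The limit is a norm-continuous path of unitaries satisfying \eqref{eq:three}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:factor}]
For disjoint sets that are apart, Lemma \ref{lem:three} says that $\gamma_t^{P\cup Q}\equiv\gamma_t^P\gamma_t^Q$. In particular $\gamma_t\equiv\gamma_t^{\Lambda^c}$. Put $Q_i=S_i\setminus\Lambda$, $Q=\bigcup_iQ_i$ and $P=\bigcup_jT_j\setminus\Lambda$. Then $P\cup Q=\Lambda^c$. The sets $P\setminus Q$ and $Q\setminus P$ are apart, because the interiors of the arcs cover the circle. So
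\[
\gamma_t\equiv\gamma_t^P(\gamma_t^{P\cap Q})^{-1}\gamma_t^Q\equiv\gamma_t^Q(\gamma_t^{P\cap Q})^{-1}\gamma_t^P .
\]
The cones $T_j$ are pairwise apart, and so are the $S_i$. Splitting each factor accordingly gives the claim, with
\[
\Psi_t=\prod_i(\gamma_t^{P\cap Q_i})^{-1}\gamma_t^{Q_i},\qquad
\Psi'_t=\prod_i\gamma_t^{Q_i}(\gamma_t^{P\cap Q_i})^{-1}.\qedhere
\]
\end{proof}

\end{document}
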